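\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Current reversal in a tilted washboard potential by unbiased
time-delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We study an overdamped Brownian particle in a tilted washboard
potential under a feedback force that depends on the displacement
$q(t)-q(t-\tau)$. The known reversal of the current in this model uses a
feedback whose constant part outweighs the tilt. We prove that no such bias is
needed. One explicit odd control function drives the particle against the tilt,
whichever sign the tilt has, with a stationary speed asymptotic to $1/\tau$ at
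short delay. This holds at every positive temperature, for every nonzero tilt
and in every smooth symmetric periodic potential that is not flat. Every value
of the current can be realized by odd feedback, whereas in a flat potential odd
feedback never reverses the current. The mechanism is a resonance of the delay
loop which shortens the lifetime of downhill motion.
\end{abstract}

\maketitle

Thermal motion over a tilted periodic landscape is a standard model of transport
\cite{Risken}, and its current follows the tilt. Time-delayed feedback,
introduced by Pyragas for the control of chaos \cite{Pyragas}, offers a way to
change this. Hennig \cite{Hennig} found in simulations that the current of an
overdamped particle with tilt $F<0$ is reversed by the force
$K+K\tanh[q(t)-q(t-\tau)]$. This force has the constant part $K$, and the
reversal sets in at $K=|F|$. The reversed current thus still runs along the total
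static force $F+K$. Similar schemes have been applied to interacting colloids
\cite{Lichtner}. Delayed feedback also generates or reverses currents when it is
combined with a ratchet potential \cite{ratchet}, or with inertia and periodic
driving \cite{inertia}. Our aim is to prove that the current can be reversed
without any of these ingredients, by a feedback that prefers neither direction.

In a symmetric system such a response is called absolute negative mobility. It is
known for driven motion in two dimensions \cite{Eichhorn}, random walks with
memory \cite{Cleuren}, driven inertial particles \cite{Machura}, dimers
\cite{Speer}, and an active system with measurement-based feedback \cite{Zhang}.
For a single overdamped particle in one dimension, Bia{\l}as, H\"anggi and
Spiechowicz \cite{Bialas} recently obtained it with skewed shot noise, whose mean
plays the role of the bias. To our knowledge it has not been obtained for such a
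particle with a static force, thermal noise and a symmetric delayed control.

We consider the dimensionless Langevin equation
\begin{equation}
\dot q(t)=-U'(q(t))+F+\xi(t)+g(\Delta(t)),\qquad
\Delta(t)=q(t)-q(t-\tau). \label{model}
\end{equation}
The potential is smooth and has period $1$; the washboard of Ref.~\cite{Hennig}
is $U=-\cos(2\pi q)/2\pi$. The noise is centered and Gaussian, with
$\langle\xi(t)\xi(t')\rangle=2D\delta(t-t')$ and $D=k_BT>0$. The control function
$g$ is bounded and measurable, and we call it \emph{unbiased} if it is odd. The
current $v=\lim_{t\to\infty}\langle q(t)\rangle/t$ exists and does not depend on
the initial data, as shown below.

Put $L=\ln(1/\tau)$ and $a=\tau^{1/3}$. Our control function is
\begin{equation}
g(\Delta)=
\begin{cases}
\sgn(\Delta)\left[\dfrac{1-|\Delta|}{\tau^{2}}+c\right],&1-a\le|\Delta|\le1+2a,\\[1ex]
0,&\text{otherwise},
\end{cases}
\qquad c=\pm L^3. \label{control}
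\end{equation}
It is odd, and it does not depend on the tilt, the temperature or the shape of
the potential. Let $m_1=\max U'$ and $m_2=\max(-U')$. Define $\sigma=\sgn F$ if
$m_1=m_2$, as is the case for every reflection-symmetric potential, and
$\sigma=\sgn(m_1-m_2)$ otherwise.

\head{Theorem} {\it Let $U$ be nonconstant and $\sigma\neq0$. The current
produced by the control (\ref{control}) satisfies
\begin{equation}
\lim_{\tau\to0}\tau v=\sigma\,\sgn c, \label{main}
\end{equation}
uniformly for $(F,D)$ in compact subsets of $\{\sigma\ne0,\ D>0\}$. In
particular, $\tau v\to-\sgn F$ for a symmetric potential and $c=-L^3$.}

\head{Corollary} {\it (i) Let $U$ be symmetric and nonconstant. Given
$0<F_0<F_1$, $0<D_0<D_1$ and $v_0>0$, there are a delay and a single smooth, odd,
compactly supported $g$ such that $v\,\sgn F<-v_0$ whenever $F_0\le|F|\le F_1$ and
$D_0\le D\le D_1$.

(ii) For nonconstant $U$, any $F$ with $\sigma\ne0$ and any $D>0$, every real
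number is the current for some delay and some smooth, odd, compactly supported
$g$.

(iii) If $U$ is constant, then $\sgn v=\sgn F$ for every delay and every bounded
odd $g$.}
\medskip

The mechanism is as follows. The control can lock the particle into advancing by
one period per delay time, to the right or to the left. The washboard then shakes
the delay loop close to one of its weakly damped modes and so modulates the speed.
The detuning from this mode is proportional to $c+F$ in one direction and to
$c-F$ in the other. For $c<0$ the downhill state is closer to resonance and has
the higher peak speed. The lock breaks most easily at the peak, where $|\Delta|$
is nearest to the edge $1-a$. The downhill state therefore has the shorter
lifetime, and the uphill state carries the stationary current. We now turn this
picture into a proof.

We begin with the existence and continuity of the current. The \emph{history} at
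time $t$ is the path of $q$ on $[t-\tau,t]$, taken modulo integer shifts of $q$.
By Girsanov's theorem, Eq.~(\ref{model}) has a unique weak solution, and its
history is a strong Markov process. On $[0,2\tau]$ the solution has a density $Z$
relative to free diffusion, and the free averages of $Z^2$ and $Z^{-1}$ are
bounded uniformly in the initial history. Let $m$ be the law of a freely
diffusing history with uniform starting point. The Cauchy--Schwarz inequality
shows that the history at time $2\tau$ lies in a set $A$ with probability at least
${\rm const}\cdot m(A)^2$. Applied to $A$ or to its complement, this shows that
the evolution over time $2\tau$ is a strict contraction in total variation. Hence
there is a unique stationary law, it attracts all initial data, and
$v=\langle\Delta\rangle/\tau$ in that law.

If $g$ and $\tilde g$ have a common bound, the contraction and Pinsker's
inequality bound the distance of their stationary laws by
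${\rm const}\cdot\langle|g-\tilde g|^2(\Delta)\rangle^{1/2}$. The stationary
density of $\Delta$ is bounded in $L^2$, and $\Delta$ has Gaussian tails. Thus at
fixed $\tau$ the current is continuous under bounded $L^1$ approximation of $g$,
uniformly on compact sets of $(F,D)$. Part (i) of the Corollary follows from the
Theorem by smoothing (\ref{control}). Part (ii) follows by interpolating linearly
between the smoothed controls with $c=L^3$ and $c=-L^3$.

From now on time is measured in units of $\tau$. We write
$\nabla x(t)=x(t)-x(t-1)$, so that $\Delta=\nabla q$, and put $\gamma=\tau g$.
Equation (\ref{model}) becomes
\begin{equation}
dq=\{\gamma(\Delta)+\tau[F-U'(q)]\}\,dt+dw, \label{scaled}
\end{equation}
where $w$ is a Brownian motion with $\langle w(t)^2\rangle=2D\tau t$.

The motion without a potential serves as a reference. The following tool is the
continuum form of Pinsky's invariant measure for random walks excited by their
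recent history \cite{Pinsky}. Its second assertion is of the same kind as the
Brownian Burke theorems of Ref.~\cite{OY}.

\head{Lemma 1} {\it Let $dq=\gamma(\Delta)dt+dw$, where $\gamma$ is bounded and
measurable or $\gamma(x)=-x/\tau$, and let $G'=\gamma$. The law of the increments
of the history whose density relative to free diffusion is proportional to
$\exp[G(\Delta)/2D\tau]$ is stationary. In this state
$\Delta(t)-\Delta(0)=w(t)-\tilde w(t)$, where $\tilde w$ has the same law as $w$.}

\pf For free diffusion on $[-1,t]$ we have
\begin{equation}
G(\Delta(0))+\int_0^t\gamma(\Delta(s))\,dq(s)
=G(\Delta(t))+\int_0^t\gamma(\Delta(s))\,\hat dq(s-1), \label{ito}
\end{equation}
with a forward It\^o integral on the left and a backward one on the right. For
smooth $\gamma$, expand $G$ to second order along a partition. The second-order
terms add up to $\frac12\sum\gamma'\,[(dq(s))^2-(dq(s-1))^2]$, which tends to
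zero. Bounded measurable $\gamma$ follow by approximation.

Subtract $\frac12\int_0^t\gamma(\Delta)^2ds$ from (\ref{ito}), divide by $2D\tau$
and exponentiate. The left side becomes the unnormalized path density of the
process started in the stated law. The right side becomes the same functional of
the reversed path $q^*(s)=-q(t-1-s)$. The law of the increments is therefore
invariant under this reversal. So is the law of the initial history, which proves
stationarity. Moreover $\tilde w(s)=q(s-1)-q(-1)-\int_0^s\gamma(\Delta)$ is the
reversal of the noise that drives $q^*$, and hence is a Brownian motion. \done

For constant $U$ we apply the lemma to $\tau(g+F)$ and obtain
$\partial_F\langle\Delta\rangle={\rm Var}(\Delta)/2D>0$. For odd $g$ the current
vanishes at $F=0$. This proves part (iii) of the Corollary.

We return to the control (\ref{control}). It vanishes on $I_0=(-1+a,1-a)$ and acts
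on $I_+=[1-a,1+2a]$ and $I_-=-I_+$. We use the scales
\begin{gather*}
M=a/\tau=\tau^{-2/3},\qquad \delta=\tau^{2/5},\qquad \eta=L^{-9},\qquad
\ell^2=ML^{-8},\\
N=\lceil\tau^{-2}\rceil,\qquad t_1=(\lceil L^2\rceil+2)N .
\end{gather*}
Note that $|\gamma|\le3M$, $\sqrt\tau\ll\delta\ll a$ and
$\delta/\tau\ll M\ll1/\tau\ll M^2$, where each $\ll$ holds by a power of $\tau$.
Throughout, $\tau$ is small, and $C$ and $\kappa$ denote positive constants that
depend only on $U$ and on the compact set of $(F,D)$. Powers of $\tau$ are
absorbed in factors $\exp(CML^{-9})$. We write $\osc$ for maximum minus minimum.

Lemma 1 implies that $\Delta$ varies slowly in the stationary state of
(\ref{scaled}):
\begin{equation}
\Pr\big(\osc_{[-1,1]}\Delta>\delta\big)\le C\tau^{6/5}. \label{slow}
\end{equation}
To see this, start both (\ref{scaled}) and the reference process in the law of
Lemma 1. Among $j$ consecutive intervals of length $2$, let $B$ count those on
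which $\osc\Delta>\delta$. For the reference process, $w$ or $\tilde w$ oscillates
by more than $\delta/2$ on each such interval. For one of these motions on one
interval this has probability at most $e^{-4\theta}$, with
$\theta=\kappa\delta^2/\tau$. By Cauchy--Schwarz,
$\langle e^{\theta B}\rangle_{\rm ref}\le(1+e^{-2\theta})^j$. The relative entropy
of (\ref{scaled}) with respect to the reference process is at most $C\tau j$. The
entropy inequality gives $\theta\langle B\rangle\le C\tau j+je^{-2\theta}$, and
(\ref{slow}) follows as $j\to\infty$.

Next we describe the locked motion. As long as $\Delta\in I_+$, the particle
follows the pathwise unique solution of
\begin{equation}
dq=\left[\frac{1-\nabla q}{\tau}+\tau\beta(q)\right]dt+dw,\qquad
\beta=\mu-U',\quad\mu=c+F. \label{locked}
\end{equation}
For $\Delta\in I_-$, the coordinate $-q$ obeys the same equation with $F$ replaced
by $-F$ and $U(x)$ by $U(-x)$. Every definition and lemma below thus has a mirror
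image.

Starting from $P_0=1$, define the periodic functions
\[
Q_j=1+\mu^{-1}\big(\tfrac12P_{j-1}P_{j-1}'-U'\big),\qquad
P_j=Q_j\int_0^1\frac{dx}{Q_j}.
\]
By induction, $P_j-P_{j-1}=O(|\mu|^{-j})$, together with its derivatives. Put
$P=P_3$ and $\nu=-\mu/\int_0^1Q_3^{-1}dx$. Then
\begin{equation}
\tfrac12PP'+\nu P+\beta=\tfrac12(P_3P_3'-P_2P_2')=O(\eta). \label{profile}
\end{equation}
Let $X'=P(X)$. Since $\int_0^1dx/P=1$, we have $X(s+1)=X(s)+1$. We call
\[
Y_\phi(t)=X(\omega t+\phi),\qquad \omega=1-\tau-(\nu-1)\tau^2,
\]
a \emph{wave}. Taylor expansion gives
$\nabla Y_\phi-1=-(1-\omega)X'-\frac12(1-\omega)^2X''+O(\tau^3)$. With
(\ref{profile}) this yields
\begin{equation}
\dot Y_\phi=\frac{1-\nabla Y_\phi}{\tau}+\tau\beta(Y_\phi)+O(\tau\eta),\qquad
\nabla Y_\phi=1-\tau X'(\omega t+\phi)+O(\tau\eta). \label{wave}
\end{equation}
The first two iterations give
\[
P(x)=1-\frac1\mu\,U'\!\Big(x+\frac1{2\mu}\Big)+\frac1{\mu^2}\int_0^1U'^2+O(\eta).
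\]
In particular $X'=1+o(1)$. Let $V_+=\max P$ be the peak speed, and let $V_-$ be
its mirror image. Expanding $1/(c\pm F)$, we find
\begin{equation}
V_+-V_-=-\sgn(c)\left[(m_1-m_2)L^{-3}+(m_1+m_2)FL^{-6}\right]+O(L^{-9}).
\label{peak}
\end{equation}
The exponents that will govern the loss of the two locks are
\begin{equation}
E_\pm=(M-V_\pm)^2/4D. \label{E}
\end{equation}
Under the hypotheses of the Theorem they differ by at least $\kappa ML^{-6}$. All
errors in the exponents will be $O(ML^{-7})$.

To show that the waves attract, we need the linear equation
$\dot x=-\nabla x/\tau+e(t)$. Its solution is
\begin{equation}
x(t)=r(t)x(0)+\frac1\tau\int_{-1}^0r(t-1-s)x(s)\,ds+\int_0^tr(t-s)e(s)\,ds,
\label{duhamel}
\end{equation}
where $r=0$ for $t<0$ and
\begin{equation}
r(t)=\sum_{0\le j\le t}\frac{[(t-j)/\tau]^j}{j!}\,e^{-(t-j)/\tau}. \label{r}
\end{equation}
The delayed term has a positive coefficient, so the equation preserves the order
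of solutions. This remains true if a term proportional to $x(t)$ is added. For
$e=0$ the maximum of $|x|$ over the history cannot increase. For $t\ge0$ we have
\begin{equation}
\int_{t-1}^tr\le\tau,\qquad
\Psi(t):=\tau|\nabla r(t)|+\int_{t-1}^t|\nabla r|\le\frac{C\tau}{\sqrt{1+t}},
\qquad r(t)\le\tau+\frac C{\sqrt{1+t}}. \label{kernel}
\end{equation}
The first bound holds because $\tau r(t)+\int_{t-1}^tr$ is conserved. For the
second, the $j$th term of (\ref{r}) has total variation
$2j^je^{-j}/j!\le j^{-1/2}$ when $j\ge1$. Hence
$\int_0^t|\nabla r|=\tau\int_0^t|\dot r|\le\tau(1+2\sqrt t)$. For $t\ge1$ the
function $\nabla r$ solves the homogeneous equation, so differentiation gives
$\dot\Psi\le0$. Thus $(t-1)\Psi(t)\le2\tau(1+2\sqrt t)$, and for $t\le2$ we use
$0\le r\le1$. The third bound follows from the first two and
$\dot r=-\nabla r/\tau$.

\head{Lemma 2} {\it Let $\dot y=(1-\nabla y)/\tau+\tau\beta(y+n)$ with a
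continuous function $n$. Put $\epsilon=\eta+\min(1,\sup|n|)$, the supremum being
taken over the times considered.

(a) If $|y-Y_\phi|=O(\epsilon)$ on $[-1,0]$, then
$\nabla y(t)=1-\tau X'(\omega t+\phi)+O(\tau\epsilon)$ for $N\le t\le2N$.

(b) If $\osc_{[-1,0]}y\le N$ and $j\ge L^2$ is an integer, then $y$ lies within
$C\epsilon$ of a wave on $[jN-1,jN]$.}

\pf By (\ref{wave}), the difference $x=\pm(y-Y_\phi)$ satisfies
\[
\dot x=-\nabla x/\tau+\tau p(t)x+O(\tau\epsilon),\qquad|p|\le p_0:=\max|U''|.
\]
The function $C\epsilon\exp(C\tau^2t)$ is a supersolution. In case (a) it gives
$|x|\le C\epsilon$ up to time $2N$. Then (\ref{duhamel}) and (\ref{kernel}) give
$|\nabla x|\le C\tau\epsilon$ on $[N,2N]$, which proves (a).

For (b), let $[\phi_1,\phi_2]$ be the smallest interval such that
$Y_{\phi_1}\le y\le Y_{\phi_2}$ on $[-1,0]$. Let $x$ be $y-Y_{\phi_1}$ or
$Y_{\phi_2}-y$. Up to time $N$ the term $O(\tau\epsilon)$ changes $x$ by at most
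$C\epsilon$. Without this term, $x$ dominates the solution for $p=-p_0$. The latter
is given by (\ref{duhamel}), with the $j$th term of (\ref{r}) multiplied by
$e^{-\tau p_0(t-j)}$. For $N-2\le t\le N$, the single term
$j=\lfloor t/(1+\tau)\rfloor$ is at least $\kappa\tau$ by Stirling's formula,
because $(t-j)/\tau=j+O(\sqrt j)$. Therefore
\[
x(t)\ge\kappa\int_{-1}^0x-C\epsilon,\qquad N-1\le t\le N.
\]
The two choices of $x$ add up to at least $(\phi_2-\phi_1)/2$. After time $N$ the
enclosing interval of phases thus has length at most
$(1-\kappa)(\phi_2-\phi_1)+C\epsilon$. Its initial length is at most $CN$, and
iteration proves (b). \done

To include the noise, we write the solution of (\ref{locked}) as $q=y+n$, where
$dn=-\nabla n\,dt/\tau+dw$. We take $n(0)=0$ and draw the initial history of $n$
independently from the stationary law of Lemma 1. Then $y$ is as in Lemma 2. Fix
$t\in[N,t_1+1]$. By Lemma 1, $\zeta=\nabla n(t)$ is a centered Gaussian variable
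with
\begin{equation}
\langle\zeta^2\rangle=2D\tau^2/(1+\tau), \label{variance}
\end{equation}
and $n(t-1+s)-n(t-1)=s\zeta+b(s)$, where $b$ is a Brownian bridge on $[0,1]$
independent of $\zeta$.

In root mean square, the initial history contributes $O(\tau^{1/2})$ to $n(s)$ and
$O(\tau^{3/2})$ to $\zeta$. The rest of $n(s)$ is $\int_0^sr(s-u)\,dw(u)$. Summing
(\ref{kernel}) over unit intervals gives, for $s\le t$,
\[
\langle n(s)^2\rangle\le C\tau+C\tau^2\sum_{j=1}^{2t_1}(\tau+j^{-1/2})\le C\tau L^2,
\]
\[
|\langle n(s)\zeta\rangle|\le C\tau^2\sum_{j=1}^{2t_1}(\tau+j^{-1/2})j^{-1/2}
\le C\tau^2L .
\]
Consequently $n=h\zeta+n^\perp$, where $h$ is deterministic, $|h|\le CL$, and
$n^\perp$ is independent of $\zeta$. Increments of $n$ over a time $u\le1$ have
variance at most $Cu$, because the drift has bounded variance. Dudley's bound
\cite{Adler} then gives $\langle\sup|n^\perp|\rangle\le C\sqrt\tau L^{3/2}$. The
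Borell--TIS inequality \cite{Adler} states that the supremum of a centered
Gaussian process with variances at most $\rho^2$ exceeds its mean by $x$ with
probability at most $e^{-x^2/2\rho^2}$. Hence
\begin{equation}
\Pr\Big(\sup_{[-1,t]}|n^\perp|>x\Big)\le\exp\Big(-\frac{\kappa x^2}{\tau L^2}\Big),
\qquad x\ge\delta/4. \label{sup}
\end{equation}
The same bound holds for $n$ and for $\int_0^sr(s-u)\,dw(u)$.

We distinguish three kinds of histories. The history at time $t$ is
\emph{resting} if its oscillation is at most $\delta$. It is \emph{marginal} if
$\Delta(t)$ lies within $\tau^2$ of an endpoint of $I_+$. It is \emph{slipping} if
$|\Delta(t)-(1-a)|\le\tau^2$ and
\begin{equation}
-\ell\sqrt{\tau s}\le q(t-1+s)-q(t-1)\le3/2\qquad(\tau^3\le s\le1). \label{slip}
\end{equation}

\head{Lemma 3} {\it Let $q$ solve (\ref{locked}) at all positive times.

(a) If the initial history has oscillation at most $1/\tau$, then the history at
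time $t_1$ satisfies
\begin{align*}
\Pr(\text{marginal})&\le\exp(-E_++CML^{-9}),\\
\Pr(\text{marginal but not slipping})&\le\exp(-E_+-\kappa ML^{-8}).
\end{align*}
With probability $1-o(1)$ it lies within $C\eta$ of a wave.

(b) If the initial history lies within $C\eta$ of a wave, then $\Delta$ falls
below $1-a$ by time $N+2$ with probability at least $\exp(-E_+-CML^{-9})$.}

\pf (a) Take $t=t_1$. Except with probability $\exp(-\kappa\tau^{-3})$, the initial
history of $y$ has oscillation at most $N$. We apply Lemma 2(b) at time $t_1-2N$
and then Lemma 2(a). This gives, for some $\phi$,
\begin{equation}
\nabla y(u)=1-\tau X'(\omega u+\phi)+O(\tau\epsilon),\qquad t_1-1\le u\le t_1.
\label{nablay}
\end{equation}
Since $\epsilon\le2$, a marginal history requires $\zeta=2a+O(\tau)$ or
$\zeta=-a+O(\tau)$. By (\ref{variance}) these events have probabilities at most
$e^{-3E_+}$ and $e^{-E_++CM}$. In the second case $|h\zeta|\le\eta/2$. By
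independence and (\ref{sup}), the probability that this case occurs together with
$\sup|n^\perp|>\eta/2$ is at most $e^{-E_+-M}$.

In the remaining case $\epsilon\le2\eta$, and (\ref{nablay}) forces
$\zeta\le-\tau(M-V_+-C\eta)$. This event has probability at most
$\exp(-E_++CM\eta)$, which proves the first bound. In the same case
(\ref{nablay}) gives $\dot y=1+o(1)$, so that
$q(t-1+s)-q(t-1)=[1+o(1)]s+b(s)$. As $\ell\sqrt\tau\to0$, the history is slipping
unless $|b(s)|>\ell\sqrt{\tau s}$ for some $s\in[\tau^3,1]$. That event is
independent of $\zeta$, and a dyadic division of $[\tau^3,1]$ bounds its
probability by $CLe^{-\kappa\ell^2}$. This proves the second bound. The last claim
follows from (\ref{sup}) and Lemma 2(b).

(b) Choose $t\in[N,N+2]$ with $X'(\omega t+\phi)=V_+$. For a large constant $C_1$,
consider the event
\[
-\tau\le\zeta+\tau(M-V_++C_1\eta)\le0,\qquad\sup|n^\perp|\le\eta/2 .
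\]
On it $\sup|n|\le\eta$, and Lemma 2(a) gives
$\Delta(t)\le1-\tau V_++C\tau\eta+\zeta<1-a$. Its probability is at least
$\exp(-E_+-CM\eta)$, by (\ref{variance}), (\ref{sup}) and $M^2\tau\ll M\eta$. \done

The next lemma describes the passages between rest and locked motion. We put
$E_0=(1-a)^2/4D\tau$.

\head{Lemma 4} {\it Let $q$ solve (\ref{scaled}).

(a) If the initial history is slipping, then with probability at least
$\exp(-CML^{-7})$ the history is resting at all times in $[2,3N]$.

(b) The probability that $|\Delta-1|\le2\delta$ on $[0,1]$ and that $\Delta$
nevertheless leaves $I_+$ by time $t_1$ is $o(1)$.

(c) If the initial history is resting, then with probability at least
$\exp(-E_0-C\delta/\tau)$ we have $\Delta\in I_+$ on $[1,t_1+1]$.}

\pf The Cameron--Martin formula and Jensen's inequality give, for a symmetric set
$\mathcal S$ of paths and a shift $\psi$ with $\psi(0)=0$,
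\begin{equation}
\Pr(w-\psi\in\mathcal S)\ge\Pr(w\in\mathcal S)\,
\exp\Big(-\frac1{4D\tau}\int\dot\psi^2\Big). \label{CM}
\end{equation}

(a) Let $\psi(s)=-3\ell\sqrt{\tau s}$ on $[\tau^3,1]$, and let $\psi$ be linear on
$[0,\tau^3]$. By (\ref{CM}), the event that
$|w(s)-\psi(s)|\le\ell\sqrt{\tau\max(s,\tau^3)}$ on $[0,1]$ has probability at
least $\exp(-C\ell^2L)=\exp(-CML^{-7})$. Up to time $\tau^3$ the feedback moves the
particle by less than $\tau^2$. For $s\in[\tau^3,1]$, as long as the feedback has
been off since time $\tau^3$, this event and (\ref{slip}) give
\[
-\tfrac12-o(1)\le\Delta(s)\le1-a+2\tau^2+C\tau s-\ell\sqrt{\tau s}<1-a .
\]
So the feedback stays off, and the history at time $1$ has oscillation $o(1)$. With
probability $1-o(1)$ the noise then oscillates by less than $\delta/2$ on every
unit interval in $[1,3N]$. This keeps the feedback off and proves (a).

For (b) and (c), let $q^0$ solve $\dot q^0=(1-\nabla q^0)/\tau$ with the same
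initial history as a solution of (\ref{locked}), and put $z=\nabla q^0-1$. By
(\ref{duhamel}) and (\ref{kernel}), the force $\tau\beta$ contributes at most
$C\tau L^4$ to $\Delta$ up to time $t_1+1$. Together with (\ref{sup}) this shows
that, with probability $1-o(1)$, the solution of (\ref{locked}) satisfies
\begin{equation}
|\Delta-1-z|\le\delta\quad\text{on }[0,t_1+1]. \label{free}
\end{equation}
For $t\ge1$ we have $\dot z=-\nabla z/\tau$, so the maximum principle applies
to $z$.

(b) By (\ref{free}) we have $|z|\le3\delta$ on $[0,1]$, and hence at all times.
Thus $|\Delta-1|\le4\delta<a$ up to time $t_1$.

(c) Measure $q$ from $q(0)$. By (\ref{CM}), the event that
$|w(s)-(1-a+20\delta)s|\le\delta$ on $[0,1]$ has probability at least
$\exp(-E_0-C\delta/\tau)$. Let $S$ be the first time at which
$\Delta=1-a+10\delta$. On this event, up to time $\min(S,1)$, we have
$\gamma(\Delta)\ge0$ and
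\[
\Big|\Delta(s)-(1-a+20\delta)s-\int_0^s\gamma(\Delta)\Big|\le3\delta .
\]
It follows that $S<1$, that the feedback is off until time $1-C\delta$, and that
$\int_0^S\gamma\le C\delta$. The history at time $S$ therefore lies within $C\delta$
of a straight line of slope $1-a$. Over its initial stretch of duration $\tau$ it
varies by at most $4\delta$.

We restart the clock at $S$ and use the strong Markov property for any history
with these properties. For the exactly straight history, direct integration gives
\[
z(t)=-ae^{-t/\tau}+O(\tau),\qquad
z(1+t)=-a\,\frac t\tau\,e^{-t/\tau}+O(\tau)\qquad(0\le t\le1).
\]
By the maximum principle the actual $z$ differs from this by at most $C\delta$,
and $|z|\le a/e+C\delta$ for all $t\ge\tau$. For $t\le\tau$ we have $z<0$, so $q^0$
increases and $z(t)\ge z(0)-4\delta=-a+6\delta$. By (\ref{free}), $\Delta$ stays in
$I_+$ for a time $t_1+1$ with probability $1-o(1)$. \done

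\noindent{\it Proof of the Theorem.} We balance exponentially small probability
fluxes, in the manner of the theory of metastability \cite{FW}. Take the
stationary solution of (\ref{scaled}) on the whole time axis. By (\ref{peak}) and
reflection, it suffices to assume
\begin{equation}
E_--E_+\ge\kappa ML^{-6} \label{gap}
\end{equation}
and to show that $\langle\Delta\rangle\to-1$.

For an integer $j$, let $A_\pm(j)$ be the event that $\Delta\in I_\pm$ on
$[j-t_1,j]$. Let $R(j)$ be the event that the history at time $j$ is resting. Let
$A_0(j)$ be the event that, for some integer $i\le j$, $R(i)$ holds and
$\Delta\in I_0$ on $[i,j]$. Define the fluxes
$J_\alpha=\Pr[A_\alpha(0)\setminus A_\alpha(1)]$ for $\alpha\in\{+,-,0\}$. In the
stationary state inflow equals outflow, so
\begin{equation}
\Pr[A_\alpha(j)\setminus A_\alpha(0)]\le jJ_\alpha\qquad(j\ge1). \label{balance}
\end{equation}

We first bound the flux out of the locked states. Suppose that $A_+(0)$ holds and
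that $\Delta$ first leaves $I_+$ at a time $S\in[0,N+2]$. Let $t$ be the last
multiple of $\tau^{10}$ not exceeding $S$. The drift is $O(M)$. Hence, outside an
event of probability $\exp(-\kappa\tau^{-3})$, the history at time $t$ is marginal
and the history at time $t-t_1$ has oscillation at most $1/\tau$. In between, $q$
solves (\ref{locked}). Summing Lemma 3(a) over the possible $t$, and doing the same
for the mirror image, gives
\begin{equation}
J_\pm\le\exp(-E_\pm+CML^{-9}). \label{Jpm}
\end{equation}
The same sum shows that an exit of this kind with no slipping history in
$[0,N+2]$ has probability at most $\exp(-E_+-\kappa ML^{-8})$.

Next we bound the flux out of the state of rest. On $A_0(0)\setminus R(0)$ the
event $A_0(-1)$ holds and $\osc_{[-1,0]}w>\delta/2$. These two events are
independent, so $\Pr(R)\ge\Pr(A_0)/2$. On $A_0(0)\setminus A_0(1)$, the value
$|\Delta|=1-a$ is first reached at a time $S\in(0,1]$. Then either $R(0)$ holds and
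$|w(S)-w(0)|\ge1-a-2\delta$, or $A_0(-1)$ holds and
$|w(S)-w(S-1)|\ge1-a-2\delta$. In each case the noise involved is independent of
the earlier event. The Borell--TIS inequality gives
\[
J_0\le2\Pr(A_0)\exp(-E_0+C\delta/\tau).
\]
On the other hand, the mirror image of Lemma 4(c) and (\ref{balance}) give
\[
\Pr(R)\exp(-E_0-C\delta/\tau)\le(t_1+1)J_- .
\]
Since $\delta/\tau\ll ML^{-9}$ and $E_0\ll E_-$, we conclude from (\ref{Jpm}) that
\begin{equation}
J_0\le\exp(-E_-+CML^{-9}),\qquad\Pr(A_0)\to0. \label{J0}
\end{equation}

Let $H$ be the event that $A_0(0)$ fails and that the history, or its mirror image,
is slipping at some time in $[0,N+2]$. By Lemma 4(a), applied at the first such
time, $A_0(2N)$ follows with probability at least $\exp(-CML^{-7})$. Thus
(\ref{balance}) and (\ref{J0}) yield
\begin{equation}
\Pr(H)\le\exp(-E_-+CML^{-7}). \label{H}
\end{equation}

We can now show that the state with the smaller exponent is empty. Except with
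probability $o(1)$, the event $A_+(0)$ implies that the history at time $0$ lies
within $C\eta$ of a wave, by Lemma 3(a). Lemma 3(b) then gives a lower bound for the
probability of an exit in $[0,N+2]$. Such an exit either occurs with no slipping
history or implies $H$. Therefore
\[
[\Pr(A_+)-o(1)]\,e^{-E_+-CML^{-9}}\le e^{-E_+-\kappa ML^{-8}}+e^{-E_-+CML^{-7}} .
\]
By (\ref{gap}), $\Pr(A_+)\to0$.

It remains to exclude every other kind of motion. Let $\mathcal G$ be the event
that on $[-1,1]$ we have $\osc\Delta\le\delta$ and
$|w(t)-w(t')|\le L\sqrt{\tau\max(|t-t'|,\tau^3)}$. By (\ref{slow}) and a union
bound for the noise, $\Pr(\mathcal G^c)\le C\tau^{6/5}$. On $\mathcal G$ there are
three cases, which we state up to reflection.

If $\Delta\in I_0$ throughout $[0,1]$, then $R(1)$ holds. This has probability
$o(1)$ by (\ref{J0}).

If $\Delta(t)=1-a$ for some $t\in[0,1]$, then $\gamma(\Delta)\ge0$ on $[-1,1]$. On
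this interval $q$ is the sum of a nondecreasing function, the noise and a drift of
order $\tau$. Hence (\ref{slip}) holds, and the history at time $t$ is slipping.
This case has probability at most $\Pr(A_0)+\Pr(H)=o(1)$.

If $\Delta>1-a$ throughout $[0,1]$, we use
$\Delta(1)=\int_0^1\gamma(\Delta)+o(1)$. We cannot have $\Delta\ge1+\delta$
throughout, since then $\gamma\le0$. Nor can we have $\Delta\le1-\delta$
throughout, since then $\gamma\ge\delta/2\tau$. So $|\Delta-1|\le2\delta$ on
$[0,1]$. By Lemma 4(b), $A_+(t_1)$ follows except with probability $o(1)$.

Thus $\Pr(A_+)+\Pr(A_-)\to1$, and so $\Pr(A_-)\to1$. Hence $\Delta\to-1$ in
probability. In all three cases $|\Delta(1)|\le2$, while $\mathcal G^c$ contributes
at most $CM\tau^{6/5}+C\sqrt\tau=o(1)$ to $\langle|\Delta(1)|\rangle$. We obtain
$\tau v=\langle\Delta\rangle\to-1$. \done

In conclusion, a feedback with a single delay and no directional bias can drive an
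overdamped Brownian particle against a static force. For symmetric potentials this
is possible exactly when the potential is not flat. One control function then
serves both signs of the tilt, over any prescribed compact range of nonzero tilts
and positive temperatures, and for a given tilt the current can be set to any
value. The result is asymptotic. It uses a short delay and a gain $\tau^{-2}$, and
the direction is selected through exponentially rare transitions, so the transients
are long. We have not determined the slope of $v$ at $F=0$, nor how small the gain
can be made.

\end{document}
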